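\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\numberwithin{equation}{section}
\title{Large cyclic automorphism groups in characteristic two\\ without higher ramification groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\XX$ be a curve of genus $g\ge2$ over an algebraically closed field of characteristic two. Timpanella recently determined the cyclic subgroups of $\Aut(\XX)$ of order at least $2g+1$, the subgroups of order greater than $4g+4$ with a cyclic subgroup of index two, and the largest dihedral subgroups. We give short proofs of all three theorems. The main step shows that the quotient of $\XX$ by the odd part of a large cyclic group is rational, which reduces the problem to tame covers of the line. Higher ramification groups, the bound for abelian automorphism groups and Dickson's classification are not needed.
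\end{abstract}

\section{Introduction and main results}

Fix an algebraically closed field $K$ of characteristic two. Curves are irreducible, nonsingular and projective over $K$. The letter $\XX$ always stands for a curve of genus $g\ge2$, with function field $K(\XX)$, group of $K$-automorphisms $\Aut(\XX)$ and $2$-rank $\gamma(\XX)$.

Few curves have an automorphism of order $N\ge2g+1$. In characteristic zero they were listed by Irokawa and Sasaki \cite{IS}. Dionigi, Giulietti and Timpanella obtained the list in odd characteristic \cite{DGTcyclic} and used it to study groups with a cyclic subgroup of index two \cite{DGTindex}. Timpanella \cite{Tim} settled both problems in characteristic two. Kazemifard and Tafazolian \cite{KT} have since treated $N=2g$ and $N=2g-1$, following the method of \cite{Tim} when the characteristic is two.

That method is to estimate the different of the wild cover $\XX\to\XX/G$, where $G$ is the cyclic group. It requires bounds for the ramification breaks of cyclic extensions of degrees four and eight, the behaviour of breaks in quotients, and a discussion of the possible numbers of wild and tame branch points. The later theorems of \cite{Tim} also rely on the bound $4g+2$ for abelian groups and on Dickson's list of finite subgroups of $\operatorname{PGL}(2,K)$. Our purpose is to prove the same theorems without these tools.

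Below, $\zeta_n$ is a primitive $n$th root of unity, $C_n$ is cyclic of order $n$, and $D_{2n}$ is dihedral of order $2n$. The four statements that follow are the main results of \cite{Tim}; our contribution lies only in the proofs.

\begin{theorem}\label{thm:cyclic}
Suppose that $\Aut(\XX)$ has a cyclic subgroup $G$ of order $N\ge2g+1$. Then $\XX/G$ is rational, and the pair $(\XX,G)$ is isomorphic to one of the following.
\begin{enumerate}
\item[\textup{(I)}] The curve $y^N=x^r(x+1)^s$ with the group generated by $(x,y)\mapsto(x,\zeta_Ny)$, where $N$ is odd, $r,s\ge1$, $r+s\le N-1$ and $\gcd(N,r,s)=1$. Its genus is given by
\[
 2g=N+2-\gcd(N,r)-\gcd(N,s)-\gcd(N,r+s).
\]
\item[\textup{(II)}] The curve $y^2+y=x^m$ with the group generated by $(x,y)\mapsto(\zeta_mx,y+1)$, where $m\ge5$ is odd. One has $N=2m$, $g=(m-1)/2$ and $\gamma(\XX)=0$.
\item[\textup{(III)}] The curve $y^2+y=c/(x^m+1)$ with the group generated by $(x,y)\mapsto(\zeta_mx,y+1)$, where $m\ge3$ is odd and $c\in K^*$. One has $N=2m$ and $\gamma(\XX)=g=m-1$.
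\end{enumerate}
Thus $N$ is never divisible by four. Conversely, $N\ge2g+1$ holds for all these pairs.
\end{theorem}

For odd coprime positive integers $k$ and $M$, let $\XX_{k,M}$ be the curve $y^k=x^M+x^{-M}$. It has the automorphisms
\[
 a:(x,y)\mapsto(x,\zeta_ky),\qquad b:(x,y)\mapsto(\zeta_Mx,y),\qquad t:(x,y)\mapsto(x^{-1},y).
\]
Set $G_{k,M}=\langle a,b\rangle$ and $H_{k,M}=\langle a,b,t\rangle$.

\begin{theorem}\label{thm:index}
Up to isomorphism, the triples $(\XX,H,G)$ with $G\le H\le\Aut(\XX)$, $G$ cyclic, $[H:G]=2$ and $|H|>4g+4$ are exactly the triples $(\XX_{k,M},H_{k,M},G_{k,M})$ with $k,M\ge3$ odd and coprime. For such a triple,
\[
 2g=M(k-1),\qquad G\cong C_{kM},\qquad H\cong C_k\times D_{2M}.
\]
In particular, $G$ has odd order.
\end{theorem}

\begin{corollary}\label{cor:spectrum}
In genus $g$, the orders of the groups $H$ in Theorem~\ref{thm:index} are the numbers $4g+2M$, where $M\ge3$ is an odd divisor of $g$ prime to $2g/M+1$. None of the curves is hyperelliptic. Moreover $|H|\le6g$, with equality exactly for the pairs $(\XX_{3,g},H_{3,g})$ with $g\ge5$ prime to $6$.
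\end{corollary}

\begin{theorem}\label{thm:dihedral}
A dihedral subgroup of $\Aut(\XX)$ has order at most $4g+4$ if $g$ is even, and at most $4g$ if $g$ is odd. The bound is reached in every genus $g\ge2$, and the curves reaching it are exactly
\[
 y^2+y=\frac{c}{x^{g+1}+1}\quad(g\text{ even}),\qquad
 y^2+y=c(x^g+x^{-g})\quad(g\text{ odd}),
\]
with $c\in K^*$. Their $2$-ranks are $g$ and $1$, and their full automorphism groups are $D_{4g+4}$ and $D_{4g}$, respectively.
\end{theorem}

We work with the tame cover $\XX\to\WW=\XX/T$, where $T$ is the odd part of $G$, and prove directly that $\WW$ is rational. The reason is that a generator of $G/T$ acts unipotently on the holomorphic differentials of $\WW$. If $\WW$ had genus at least two, this space would be too small for the involution of $G/T$ to act nontrivially. The involution would then be hyperelliptic, which forces $|G/T|\le4$, and the tame genus formula gives a contradiction. Genus one is similar. Once $\WW$ is rational, $4\nmid N$ simply because $\operatorname{PGL}(2,K)$ has no element of order four, and the three cases are read off from the branch points.

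Two further shortcuts are used later. In Theorem~\ref{thm:index} we split $G$ into the part centralized and the part inverted by $H\setminus G$; the two parts give the equations $y^k=z+z^{-1}$ and $x^M=z$. In Theorem~\ref{thm:dihedral}, the zeros of one invariant differential take the place of Dickson's list.

Several ingredients come from earlier work. The quotient by the prime-to-$p$ part, the division into cases by its genus, and the exclusion of translations in genus one all occur in \cite{DGTcyclic} for odd $p$, where they are combined with higher ramification groups. The action of a cyclic $p$-group on differentials is a classical subject \cite{VM}, and the fact that only a hyperelliptic involution can act trivially on them is in \cite[Theorem~3.2]{KoT}. For odd $N$ our count is a condensed form of the one in \cite{Tim}. The action of $H/G$ on three branch points is exploited in \cite{DGTindex,Tim}. Finally, we follow \cite{Tim} in checking the examples, in deducing Corollary~\ref{cor:spectrum}, and in computing the automorphisms of the odd-genus curves of Theorem~\ref{thm:dihedral}. No result of \cite{DGTcyclic,DGTindex,IS,KT,Tim} is assumed.

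\section{Preliminaries}

Besides Kummer theory, we need four textbook facts.
\begin{enumerate}
\item[(F1)] A nontrivial automorphism of $\PP^1$ is conjugate to $x\mapsto\lambda x$ or to $x\mapsto x+1$. If its order is even, only the second form is possible, so it is an involution with a single fixed point.

\item[(F2)] On a curve of genus at least two, the ratios of holomorphic differentials generate the whole function field, unless the curve is hyperelliptic. In that case they generate the unique rational subfield of index two, and the hyperelliptic involution is central in the automorphism group \cite[IV.5.2 and IV.5.3]{Hartshorne}.

\item[(F3)] An automorphism of a curve of genus one is a translation or has a fixed point. The only involution fixing the origin is $-1$, and the quotient by it is rational. If some automorphism other than $\pm1$ fixes the origin, the curve is $y^2+y=x^3$. There $-1$ is the map $(x,y)\mapsto(x,y+1)$, which fixes only the origin \cite[Chapter~III and Appendix~A]{Silverman}.

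\item[(F4)] A separable double cover $\YY\to\PP^1$ has an equation $y^2+y=f(x)$ in which all poles of $f$ have odd orders, say $j_1,\dots,j_r$. For any such equation, the poles are the branch points, $2g(\YY)+2=\sum_i(j_i+1)$, and $\gamma(\YY)=r-1$; see \cite[Proposition~3.7.8]{Stichtenoth} and the Deuring--Shafarevich formula in \cite[Chapter~11]{HKT}.
\end{enumerate}

Let $\YY\to\ZZ$ be a Galois cover of curves with cyclic group $\langle\rho\rangle$ of odd order $n$. There is $u\in K(\YY)^*$ such that $\rho(u)/u$ is a primitive $n$th root of unity. For any such $u$ we have $K(\YY)=K(\ZZ)(u)$, and we call $f=u^n\in K(\ZZ)$ a \emph{Kummer function} of the cover. For $Q\in\ZZ$ put
\[
 \nu_Q=\ord_Q(f),\qquad d_Q=\gcd(n,\nu_Q).
\]
By \cite[Proposition~3.7.3]{Stichtenoth}, the fiber over $Q$ has $d_Q$ points, and
\begin{equation}\label{eq:RH}
 2g(\YY)-2=n(2g(\ZZ)-2)+\sum_Q(n-d_Q).
\end{equation}
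The branch points are those with $d_Q<n$. As $n$ is odd, each of them contributes at least $2n/3$ to the sum.

The next lemma is well known; compare \cite{Harvey} and \cite[Section~2]{Tim}.

\begin{lemma}\label{lem:kummer}
In this situation the following hold.
\begin{enumerate}
\item[\textup{(1)}] The number of branch points is not one.
\item[\textup{(2)}] If $\ZZ$ is rational and $Q_0\in\ZZ$, then the $d_Q$ with $Q\ne Q_0$ have greatest common divisor one.
\item[\textup{(3)}] If $\ZZ$ is rational and $e$ is prime to $n$, then every $f_1\in K(\ZZ)^*$ with $\ord_Q(f_1)\equiv e\nu_Q\pmod n$ for all $Q$ is a Kummer function. In particular, if the branch locus is $\{Q_1,Q_2\}$, every function with divisor $Q_1-Q_2$ is a Kummer function.
\item[\textup{(4)}] If $\sigma\in\Aut(\YY)$ and $\sigma^{-1}\rho\sigma=\rho^{\varepsilon}$ with $\varepsilon=\pm1$, then $\nu_{\sigma(Q)}\equiv\varepsilon\nu_Q\pmod n$ for all $Q$.
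\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sum_Q\nu_Q=0$, an integer dividing all the $\nu_Q$ with at most one exception divides them all. This gives (1). On a rational curve, a function whose orders are all multiples of $\ell$ is an $\ell$th power. As $f$ is not an $\ell$th power for any prime $\ell\mid n$, we get (2). Likewise $f_1=f^ew^n=(u^ew)^n$ for some $w\in K(\ZZ)$, which is the first claim of (3). With two branch points, $\nu_{Q_1}\equiv-\nu_{Q_2}$ is a unit modulo $n$ by (2), and the second claim follows. In (4), the function $\sigma(u)/u^\varepsilon$ is fixed by $\rho$, so $\sigma(f)/f^\varepsilon$ is an $n$th power in $K(\ZZ)$.
\end{proof}

One numerical lemma will serve for both parities of $N$.

\begin{lemma}\label{lem:four}
Let $d_1,\dots,d_4$ be proper divisors of an odd integer $m$, any three of which have greatest common divisor one. Then $d_1+d_2+d_3+d_4<m+3$.
\end{lemma}
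\begin{proof}
Suppose otherwise, and let $d_1\ge\dots\ge d_4$. If $d_2\le m/5$, the sum is at most $m/3+3m/5<m$. Hence $d_1=d_2=m/3$. Then $d_3$ and $d_4$ are prime to $m/3$, so they divide $3$. The inequalities $d_3+d_4\ge3+m/3$, $d_3\le3$ and $d_4\le m/3$ force $d_3=3$ and $d_4=m/3$. Since $d_4$ is prime to $m/3$, we get $m=3=d_3$, a contradiction.
\end{proof}

\section{Large cyclic groups}\label{sec:cyclic}

Let $G\le\Aut(\XX)$ be cyclic of order $N=qm$, with $q$ a power of two and $m$ odd. Write $G=S\times T$, where $S=\langle\tau\rangle$ has order $q$ and $T$ has order $m$, and put
\[
 \WW=\XX/T,\qquad\YY=\XX/S,\qquad\ZZ=\XX/G,\qquad h=g(\WW).
\]
Then $S$ acts faithfully on $\WW$, and $K(\XX)$ is the compositum of $K(\WW)$ and $K(\YY)$. For $Q\in\ZZ$, let $n_Q$ and $d_Q$ be the numbers of points over $Q$ in $\WW$ and in $\YY$, respectively.

A Kummer function of $\YY\to\ZZ$ is also one of $\XX\to\WW$, and passing from $\ZZ$ to $\WW$ multiplies its orders by powers of two. Hence each point of $\WW$ over $Q$ has $d_Q$ preimages in $\XX$. Formula \eqref{eq:RH} for $\XX\to\WW$ therefore reads
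\begin{equation}\label{eq:main}
 2g-2=m(2h-2)+R,\qquad R=\sum_{Q\in\ZZ}n_Q(m-d_Q).
\end{equation}
The same formula for $\YY\to\ZZ$ shows that
\begin{equation}\label{eq:lower}
 R\ge\sum_{Q\in\ZZ}(m-d_Q)\ge2m-2\qquad\text{if $\ZZ$ is rational.}
\end{equation}

\begin{lemma}\label{lem:twopart}
Assume $N>2g-2$ and $h\ge1$. Then $\ZZ$ is rational and $q\le4$. If $(q,h)=(4,1)$, then $n_Q=4$ for all points $Q$ but one.
\end{lemma}
\begin{proof}
We show that $q\ge2$ and that $\WW/\langle\iota\rangle$ is rational, where $\iota=\tau^{q/2}$. Then its quotient $\ZZ$ is rational, and $q/2\le2$ by (F1).

Let $h\ge2$. By \eqref{eq:main} we have $q>2h-2\ge2$, so $q/2\ge h$. On the $h$-dimensional space of holomorphic differentials of $\WW$, the operator $\tau-1$ is nilpotent, since $(\tau-1)^q=\tau^q-1=0$. Consequently
\[
 \iota-1=(\tau-1)^{q/2}=0
\]
on this space. By (F2), $\iota$ is a hyperelliptic involution, as required.

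Let $h=1$. Then $R=2g-2>0$, so $\YY\to\ZZ$ has a branch point, and hence at least two. If $\tau$ were a translation of $\WW$, possibly trivial, every $n_Q$ would equal $q$, and $2g-2\ge2q\cdot2m/3>N$. So $\tau$ is nontrivial and has a fixed point, which we take as origin. By (F3), $\iota=-1$ and $\WW/\langle\iota\rangle$ is rational. If $q=4$, then (F3) also says that $\iota$ fixes only the origin, so all other $S$-orbits have length four.
\end{proof}

\begin{proposition}\label{prop:rational}
If $N\ge2g+1$, then $\WW$ is rational. Hence $\ZZ$ is rational and $q\le2$.
\end{proposition}
\begin{proof}
Suppose that $h\ge1$. By Lemma~\ref{lem:twopart}, inequality \eqref{eq:lower} holds, and \eqref{eq:main} gives $g\ge mh$. Since $qm>2g$, we have $2h<q\le4$, that is, $(q,h)=(4,1)$. Thus $0<R=2g-2\le4(m-1)$. On the other hand, if $Q_0$ is the exceptional point of Lemma~\ref{lem:twopart}, then
\[
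 R\ge4\sum_Q(m-d_Q)-3(m-d_{Q_0})\ge8(m-1)-3(m-1)=5(m-1).
\]
This contradiction proves that $h=0$. The bound on $q$ follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic} for odd $N$]
Here $m=N$, and $\WW=\ZZ$ is rational. By \eqref{eq:main},
\[
 2N<\sum_Q(N-d_Q)=2g-2+2N\le3N-3,
\]
so there are three or four branch points. If there were four, their numbers $d_Q$ would add up to at least $N+3$, against Lemmas~\ref{lem:kummer}(2) and~\ref{lem:four}.

Place the three branch points at $x=0,1,\infty$. Lemma~\ref{lem:kummer}(2) and (3) give an equation $y^N=x^r(x+1)^s$ with $0<r,s<N$ and $\gcd(N,r,s)=1$, on which $G$ acts as stated. As $\infty$ is a branch point, $r+s\ne N$. If $r+s>N$, replace $y$ by $x(x+1)/y$, which turns $(r,s)$ into $(N-r,N-s)$. This is case (I).

Conversely, an equation as in (I) has degree $N$ over $K(x)$ because $\gcd(N,r,s)=1$. The genus formula is \eqref{eq:RH}, and it gives $2g\le N-1$.
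\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic} for even $N$]
By Proposition~\ref{prop:rational} and (F1), $N=2m$ and $K(\WW)=K(y)$ with $\tau(y)=y+1$. So $K(\ZZ)=K(z)$ with $z=y^2+y$. Also $n_\infty=1$, and $n_Q=2$ at every finite point. Put $d_0=d_\infty$, and let $d_1\le\dots\le d_v$ be the values of $d_Q$ at the finite branch points of $\YY\to\ZZ$. Since $g\le m-1$, formula \eqref{eq:main} gives
\begin{equation}\label{eq:even}
 2m<(m-d_0)+2\sum_{i=1}^v(m-d_i)\le4m-4.
\end{equation}
Hence $v$ is $1$ or $2$.

Suppose that $v=2$ and that $\infty$ is a branch point too. By Lemma~\ref{lem:kummer}(2), $d_0,d_1,d_2$ are pairwise coprime proper divisors of $m$. The divisor $d_0d_1$ of $m$ is also proper: it equals $d_0$ if $d_2=1$, and otherwise it is prime to $d_2>1$. By \eqref{eq:even},
\[
 d_0d_1+d_1+d_2+d_2\ge d_0+2d_1+2d_2-1\ge m+3,
\]
which contradicts Lemma~\ref{lem:four} for the divisors $d_0d_1,d_1,d_2,d_2$.

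In view of Lemma~\ref{lem:kummer}(1), the cover $\YY\to\ZZ$ thus has exactly two branch points. After adding a constant to $y$, one of them is $z=0$. The other is $z=\infty$ or $z=c$ with $c\in K^*$. By Lemma~\ref{lem:kummer}(3), $K(\YY)=K(z,x)$ with $x^m=z$ or $x^m=(z+c)/z$, respectively. Therefore $K(\XX)=K(x,y)$ and
\[
 y^2+y=x^m\qquad\text{or}\qquad y^2+y=\frac{c}{x^m+1}.
\]
The group $T$ fixes $y$ and multiplies $x$ by the $m$th roots of unity, while $\tau$ fixes $x$. So $G$ has the stated generator.

For any odd $m$, the first right-hand side has one pole, of order $m$, and the second has $m$ simple poles. Now (F4) gives the stated genera and $2$-ranks, and the lower bounds on $m$ express that $g\ge2$. Finally, $2m$ equals $4g+2$ in case (II) and $2g+2$ in case (III), which proves the converse.
\end{proof}

\section{Groups with a cyclic subgroup of index two}

We begin with the examples. Let $k$ and $M$ be odd and coprime. The function $x^M+x^{-M}=x^{-M}(x^M+1)^2$ has two poles of order $M$ and $M$ double zeros. These orders are prime to $k$, so $\XX_{k,M}$ is a cyclic cover of degree $k$ of the $x$-line, and \eqref{eq:RH} gives $2g(\XX_{k,M})-2=-2k+(M+2)(k-1)$. The group $\langle b,t\rangle\cong D_{2M}$ commutes with $a$ and meets $\langle a\rangle$ trivially. Hence $G_{k,M}\cong C_{kM}$, $H_{k,M}\cong C_k\times D_{2M}$, and
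\begin{equation}\label{eq:family}
 2g(\XX_{k,M})=M(k-1),\qquad |H_{k,M}|=4g(\XX_{k,M})+2M.
\end{equation}

The next proposition allows $M=1$, so that it will also yield the dihedral bounds.

\begin{proposition}\label{prop:index}
Let $(\XX,G)$ be in case \textup{(I)} or \textup{(II)} of Theorem~\ref{thm:cyclic}, and let $G$ have index two in $H\le\Aut(\XX)$. Then $(\XX,H,G)\cong(\XX_{k,M},H_{k,M},G_{k,M})$ for some odd coprime $k\ge3$ and $M\ge1$.
\end{proposition}
\begin{proof}
In both cases $\XX\to\WW\cong\PP^1$ has exactly three branch points; in case (II) they are $y=0,1,\infty$. The subgroup $T$ is normal in $H$, and $H/T$ acts faithfully on $\WW$ and permutes these points. It therefore embeds in the symmetric group of degree three. Its order is $2q$, so $q=1$, and any $\sigma\in H\setminus G$ induces a transposition. Choose a coordinate $z$ on $\WW=\ZZ$ such that the branch points are $0,1,\infty$ and $\sigma$ fixes $1$. Then $\sigma(z)=z^{-1}$.

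A cyclic group of odd prime power order has no automorphism of order two other than inversion. Since $\sigma^2\in G$, it follows that $G=A\times B$, where $\sigma$ centralizes $A$ and inverts $B$, and $k=|A|$ is prime to $M=|B|$. We apply Lemma~\ref{lem:kummer} to two subcovers of $\XX\to\ZZ$, keeping in mind that $\sum_Q\nu_Q=0$.

The cover $\XX/B\to\ZZ$ has group $A$. Part (4) gives $\nu_0\equiv\nu_\infty$, so
\[
 (\nu_0,\nu_1,\nu_\infty)\equiv-\nu_0\,(-1,2,-1)\pmod k.
\]
By (2), $\nu_0$ is a unit modulo $k$. By (3), $(z+1)^2/z=z+z^{-1}$ is a Kummer function.

The cover $\XX/A\to\ZZ$ has group $B$. Here (4) gives $\nu_\infty\equiv-\nu_0$, so
\[
 (\nu_0,\nu_1,\nu_\infty)\equiv\nu_0\,(1,0,-1)\pmod M,
\]
and in the same way $z$ is a Kummer function.

Taking the compositum, we get $K(\XX)=K(x,y)$ with $x^M=z$ and $y^k=z+z^{-1}$. Thus $\XX=\XX_{k,M}$ and $G=G_{k,M}$. The automorphism $t$ agrees with $\sigma$ on $K(z)$, so $t\in\sigma G$ and $H=H_{k,M}$. As $g>0$, we have $k\ge3$.
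\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
If $|H|>4g+4$, then $|G|>2g+2$. So Theorem~\ref{thm:cyclic} applies, case (III) is excluded, and Proposition~\ref{prop:index} identifies the triple. By \eqref{eq:family}, the inequality $|H_{k,M}|>4g+4$ is equivalent to $M\ge3$. This gives both directions.
\end{proof}

\section{Possible orders and dihedral groups}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
By \eqref{eq:family}, $k=2g/M+1$, and this is an odd integer exactly when $M\mid g$. The list of orders follows. Moreover $4g+2M\le6g$, with equality exactly when $(k,M)=(3,g)$; this pair is admissible if and only if $g\ge5$ is prime to $6$. A hyperelliptic involution, being central, would generate with $G$ a cyclic group of even order $2|G|>4g+4$. Theorem~\ref{thm:cyclic} allows no such group.
\end{proof}

We now compute the automorphism groups of the curves in Theorem~\ref{thm:dihedral}.

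\begin{proposition}\label{prop:aut}
Let $m\ge3$ be odd and $c\in K^*$. Let $\XX$ be the curve $y^2+y=f(x)$, where $f=c/(x^m+1)$ or $f=c(x^m+x^{-m})$. Then $(g,\gamma(\XX))$ is $(m-1,m-1)$ or $(m,1)$, respectively, and $\Aut(\XX)\cong D_{4m}$.
\end{proposition}
\begin{proof}
The genus and the $2$-rank come from (F4). In both cases $f(x^{-1})+f(x)$ is a constant, which we write as $\beta^2+\beta$ with $\beta\in K$. The automorphisms
\[
 \rho:(x,y)\mapsto(\zeta_mx,y+1),\qquad\sigma:(x,y)\mapsto(x^{-1},y+\beta)
\]
have orders $2m$ and $2$ and satisfy $\sigma\rho\sigma=\rho^{-1}$. They generate $D_{4m}$.

Let $\alpha\in\Aut(\XX)$. By (F2), $\alpha$ preserves $K(x)$ and commutes with $y\mapsto y+1$. So $\alpha(y)=y+w$ with $w\in K(x)$, and
\begin{equation}\label{eq:lift}
 \alpha(f)+f=w^2+w.
\end{equation}
A pole of $w$ of order $j$ is a pole of the right-hand side of order $2j$.

We claim that $\alpha$ preserves the pair $\{0,\infty\}$ on the $x$-line. For the second function this pair is the branch locus. For the first, the left-hand side of \eqref{eq:lift} has at most simple poles, so $w$ is constant. Hence $\alpha$ fixes the differential
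\[
 df=\frac{c\,x^{m-1}}{(x^m+1)^2}\,dx
\]
of the $x$-line. Its zeros are $0$ and $\infty$, each of order $m-1$, and the claim follows.

After composing with $\sigma$ if necessary, we have $\alpha(x)=\lambda x$. If $\lambda^m\ne1$, then $f(\lambda x)+f(x)$ has a pole of odd order, at $1$ in the first case and at $\infty$ in the second. This contradicts \eqref{eq:lift}. So $\lambda^m=1$ and $w\in\{0,1\}$, that is, $\alpha\in\langle\rho\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
Let $D\le\Aut(\XX)$ be dihedral, with rotation subgroup $G$ of order $N$. Suppose first that $|D|>4g$, so that $N\ge2g+1$. A dihedral group has no central element of order $k\ge3$. Hence Proposition~\ref{prop:index} rules out cases (I) and (II), and we are in case (III). Thus $g=m-1$ is even, $|D|=4g+4$, and $\XX$ belongs to the first family. This proves both bounds and identifies the extremal curves of even genus.

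Now let $g$ be odd and $|D|=4g$. In the notation of Section~\ref{sec:cyclic}, $q=2$ and $m=g$. Formula \eqref{eq:main} leaves two possibilities: $h=0$ and $R=4m-2$, or $h=1$ and $R=2m-2$.

Suppose that $h=0$. The Klein four-group $D/T$ acts faithfully on $\WW$. Its three involutions commute and each has a single fixed point, so they share it, and all other orbits have length four. A reflection inverts $T$, so by Lemma~\ref{lem:kummer}(4) the common fixed point is not a branch point of $\XX\to\WW$. Points in one orbit contribute equally to $R$. Hence $4$ divides $R=4m-2$, which is absurd.

So $h=1$. By Lemma~\ref{lem:twopart}, $\ZZ$ is rational, and equality holds throughout \eqref{eq:lower}. Each branch point of $\YY\to\ZZ$ contributes between $2m/3$ and $m-1$ to the middle sum. There are therefore exactly two of them, and $n_Q=1$ at both. Place them at $z=0,\infty$. By Lemma~\ref{lem:kummer}(3), $K(\YY)=K(x)$ with $x^m=z$. The double cover $\WW\to\ZZ$ has genus one and is branched at $0$ and $\infty$. By (F4), it is defined by a function with simple poles at these two points and no other pole. Absorbing the constant term into $y$, we obtain
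\[
 y^2+y=\lambda z+\mu z^{-1}=\lambda x^m+\mu x^{-m},\qquad\lambda,\mu\in K^*.
\]
Rescaling $x$ makes the two coefficients equal, so $\XX$ belongs to the second family.

The remaining assertions are Proposition~\ref{prop:aut}, with $m=g+1$ for even $g$ and $m=g$ for odd $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DGTcyclic}
A.~Dionigi, M.~Giulietti and M.~Timpanella, \emph{Algebraic curves with a large cyclic automorphism group}, arXiv:2410.13590.

\bibitem{DGTindex}
A.~Dionigi, M.~Giulietti and M.~Timpanella, \emph{Curves with a large automorphism group admitting a cyclic subgroup of index $2$}, arXiv:2607.15983.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Harvey}
W.~J.~Harvey, \emph{Cyclic groups of automorphisms of a compact Riemann surface}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 86--97.

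\bibitem{HKT}
J.~W.~P.~Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{IS}
S.~Irokawa and R.~Sasaki, \emph{On a family of quotients of Fermat curves}, Tsukuba J. Math. \textbf{19} (1995), 121--139.

\bibitem{KT}
A.~Kazemifard and S.~Tafazolian, \emph{Cyclic automorphisms beyond the canonical bound}, arXiv:2610.04702.

\bibitem{KoT}
B.~K\"ock and J.~Tait, \emph{Faithfulness of actions on Riemann--Roch spaces}, Canad. J. Math. \textbf{67} (2015), 848--869; arXiv:1404.3135.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Stichtenoth}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Tim}
M.~Timpanella, \emph{Large cyclic automorphism groups and cyclic subgroups of index two in characteristic two}, arXiv:2609.34709.

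\bibitem{VM}
R.~C.~Valentini and M.~L.~Madan, \emph{Automorphisms and holomorphic differentials in characteristic $p$}, J. Number Theory \textbf{13} (1981), 106--115.

\end{thebibliography}
\end{document}
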